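# Proof of the dissipation-induced dynamical phase transition in the postselected Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo simulations indicate that a Néel state, evolved with two-body loss and postselected on the absence of loss events, turns ferromagnetic at a finite time. We prove that this transition exists in the thermodynamic limit, for every loss rate and in every dimension $d\ge3$. The ferromagnetic structure factor stays bounded up to an explicit time. At all sufficiently late times it is proportional to the volume, with a coefficient that tends to its maximal value. The proof rests on a Lee–Yang property of the nonunitary evolution and uses neither reflection positivity nor a strong-coupling expansion.

## 1. Introduction

A lossy quantum gas that is kept only when no loss event occurs evolves under a non-Hermitian Hamiltonian. The longer one waits, the more strongly lossy states are suppressed, so time acts somewhat like an inverse temperature. For fermions with two-body loss, the surviving states are ferromagnetic [1].

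Hayata, Hidaka and Yamamoto [2] proposed that this ferromagnetism sets in through a sharp transition at a finite time. Their evidence was a simulation of the Hubbard model with imaginary interaction on up to $12^3$ sites. The same model describes dephased free fermions [3], for which the order is a Rényi-2 form of strong-to-weak symmetry breaking. Such finite-time transitions have since been studied by field theory and simulation, and are conjectured to be generic in high enough dimension [4]. Dephasing of finite strength without hopping is known not to produce this order [5]. To our knowledge, the transition of Ref. [2] has not been proved at any finite loss rate.

The difficulty is that the broken symmetry is continuous and no spatial reflection positivity is available. Two recent works come closest. Reference [6] proves spontaneous magnetization for the thermal Heisenberg ferromagnet, using stable polynomials and a positive representation by exchange paths. We know of no such representation at finite loss rate. Reference [7] proves Néel order for the Hermitian Hubbard model at strong coupling, in the ground state for $d\ge3$ and at positive temperature for $d\ge4$.

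In this paper we prove the transition for the model and initial state of Ref. [2], at every loss rate. The Lee–Yang property turns spin correlations into an electrical network. The fact that a spin has bounded length then forces this network to have very few soft modes. This lets us describe the magnetization with less and less information, until a single direction suffices.

Several ideas are borrowed. Fermionic Lee–Yang properties appear in Refs. [7,8], and stability for combinations of minors in Ref. [9]. The use of stable polynomials for negative correlation and for eliminating variables follows Refs. [6,10,11]. Measuring spins along random axes is taken from Ref. [7]. The link between expansion of small sets and the number of large eigenvalues is in the spirit of Ref. [12].

## 2. Model and formulation

Let $L\ge4$ be a power of two and $V=L^d$. On the torus $(\mathbb Z/L\mathbb Z)^d$ we consider
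$$
H_{\rm eff}=K-i\gamma D,\qquad K=-w\sum_{\langle xy\rangle,\alpha}(c^\dagger_{x\alpha}c_{y\alpha}+{\rm h.c.}),\qquad D=\sum_x n_{x\uparrow}n_{x\downarrow}.
$$
The state is $\Psi(t)=e^{-itH_{\rm eff}}\Psi(0)$, where $\Psi(0)$ is the Néel state. We write $\langle\cdot\rangle$ for the normalized expectation in $\Psi(t)$. The ferromagnetic structure factor is $S_{\rm FF}=\langle(\sum_x\mathbf S_x)^2\rangle/V$.

**Theorem.** *Let $d\ge3$ and $w,\gamma>0$.*

*(a) If $t<\pi/(8dw)$, then $S_{\rm FF}\le 1/[2\cos^2(4dwt)]$ for all $L$.*

*(b) For every $\epsilon>0$ there is $t_*<\infty$ such that, for every $t\ge t_*$,*
$$
\liminf_{L\to\infty}S_{\rm FF}/V\ge\tfrac14-\epsilon .
$$

Constants $C,c>0$ depend only on $d,w,\gamma$. We put $\sigma^j_x=2S^j_x$, $\sigma_x^+=c^\dagger_{x\uparrow}c_{x\downarrow}$ and $\sigma^-_x=(\sigma^+_x)^\dagger$. The operator $P_x=(\sigma^j_x)^2$ projects on single occupancy. At half filling,
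$$D=\tfrac12\sum_x(n_x-1)^2=\tfrac12\sum_x(1-P_x).$$

**Auxiliary fields.** Let $\mathsf K$ be the one-body hopping matrix, $\Sigma$ the diagonal matrix of sublattice signs, and $\Gamma$ second quantization. The operator $e^{-u(n_x-1)^2}$ is an average of the unitaries $e^{i\theta(n_x-1)}$. By Trotter's formula, $e^{-itH_{\rm eff}}$ is therefore an average of $\overline{\det U}\,\Gamma(U)$. Here $U$ acts equally on both spins and is built from hopping steps and diagonal phases. Our bounds are uniform in the Trotter step.

Let $W=U^\dagger U'$ for two independent copies. The Slater overlap formula gives
$$
\langle\Psi,e^{h\sum\sigma^1_x}\Psi\rangle
=\mathbb E\det\frac{e^h+e^{-h}W^\dagger\Sigma W\Sigma}{2}
=\mathbb E\prod_\theta\Big(\cos^2\frac\theta2+\sinh^2h\Big)^{1/2}. \tag{1}
$$
The product runs over the eigenphases of $W^\dagger\Sigma W\Sigma$. Its spectrum is closed under conjugation, because $\Sigma$ conjugates it to its inverse.

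**A classical record.** At each site choose $j\in\{1,2\}$ at random, measure $\sigma^j_x$, and record $\mathbf s_x=2\sigma^j_x\mathbf e_j\in\mathbb R^2$. Products of the $\mathbf s_x$ at distinct sites reproduce the in-plane spin correlations. Define the convex function
$$
F(\mathbf h)=\log\mathbb E\,e^{\mathbf h\cdot\mathbf s},\qquad \mathbf h\cdot\mathbf s=\sum_x\mathbf h_x\cdot\mathbf s_x ,
$$
and write $F(h)$ for the uniform field $h\mathbf e_1$. Appendix B shows that, for small $h$,
$$
F(\mathbf h)\le F(h)+Ch^{4/3}V\qquad\text{if all }|\mathbf h_x|\le h. \tag{2}
$$

## 3. Proof of the transition

### 3.1 Short times

Build $W$ one step at a time. A diagonal phase leaves $W^\dagger\Sigma W\Sigma$ unchanged, and a hopping step moves it at speed at most $\|[\Sigma,\mathsf K]\|\le4dw$. The total hopping time is $2t$, so $|\theta|\le8dwt$. Differentiating (1) twice at $h=0$ gives
$$\Big\langle\Big(\sum_x\sigma^1_x\Big)^2\Big\rangle\le V/\cos^2(4dwt).$$
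The same holds for $\sigma^2$, and the total $\sigma^3$ vanishes. This proves (a).

### 3.2 Two estimates

The first estimate gives local order at late times. It is proved in Appendix A. We use the maximum norm for wave vectors $k\in[-\pi,\pi]^d$.

**Proposition 1.** *Let $\epsilon>0$ and let $\ell_0$ be a sufficiently large power of two. For all large $t$, and then all large $L$, the average of $\mathbf s$ over a cube of side $\ell_0$ has mean length at least $1-\epsilon$. Moreover,*
$$
F(\lambda\cos(k\cdot x)\,\mathbf e_2)\le C\lambda^2V+\epsilon V\qquad(|k|\ge1,\ |\lambda|\le\tfrac12). \tag{3}
$$

The second estimate says that a nearly saturated system responds only to a small family of field patterns. It is proved in Appendix C.

**Proposition 2.** *For every $\epsilon>0$ there are $\kappa,\epsilon_0,H_0>0$, independent of $t\ge1$ and $L$, with the following property. Suppose that (3) holds with $\epsilon_0$ in place of $\epsilon$, that $H\le H_0$, and that*
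$$
F(h)\ge(1-\kappa)hV\qquad\text{for }h=H^{1.02}. \tag{4}
$$
*Then there are a subspace $\mathcal B\subset\mathbb R^V$ and a number $\eta\ge H^{1.01}$ such that*
$$
F(\eta v\,\mathbf e_j)\le\beta\eta V\qquad(j=1,2,\ \ v\perp\mathcal B,\ \ \|v\|_\infty\le1). \tag{5}
$$
*If $H^{-2/5}\le L$, then $\dim\mathcal B\le H^{1.16}V$ and $\beta=(\log 1/H)^{-c}$. Otherwise $\mathcal B$ consists of the constant functions and $\beta=\epsilon$.*

### 3.3 Iteration

Call a function $\mathbf n$ of the record a *$(\theta,q)$-code* if it takes at most $e^{\theta V}$ values, satisfies $|\mathbf n_x|\le1$, and has $\mathbb E[\mathbf n\cdot\mathbf s]\ge qV$. Any random field $\mathbf h$ with at most $e^{\theta V}$ values obeys
$$
\mathbb E[\mathbf h\cdot\mathbf s]\le\max F(\mathbf h)+\theta V, \tag{6}
$$
by Jensen's inequality and a sum over the values. Together with (2), this shows that an $(H^{1.03},q)$-code with $q\ge1-\kappa/2$ implies (4) when $H$ is small.

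Suppose we have such a code, so that Proposition 2 applies. Put $\mathbf u=\mathbb E[\mathbf s\,|\,\mathbf n]$. Then $\mathbb E\sum_x|\mathbf u_x|\ge qV$. By $\ell^1$–$\ell^\infty$ duality, for each component $u^j$ there is $v\perp\mathcal B$ with $\|v\|_\infty\le1$ and $v\cdot u^j={\rm dist}_{\ell^1}(u^j,\mathcal B)$. This $v$ depends only on $\mathbf n$, so (5) and (6) give
$$
\mathbb E\,{\rm dist}_{\ell^1}(u^j,\mathcal B)\le(\beta+H^{0.02})V .
$$
The nearest point of $\mathcal B$ has $\ell^1$ norm at most $4V$. Round it to a $\beta V$-net of that ball, which needs at most $(1+8/\beta)^{\dim\mathcal B}$ points. Call the resulting two-component field $\mathbf v$, and set $\mathbf n'_x=\mathbf v_x/|\mathbf v_x|$, with $\mathbf n'_x=0$ where $\mathbf v_x=0$. Since $\mathbf n'_x\cdot\mathbf u_x\ge|\mathbf u_x|-2|\mathbf u_x-\mathbf v_x|$,
$$
\mathbb E[\mathbf n'\cdot\mathbf s]=\mathbb E[\mathbf n'\cdot\mathbf u]\ge(q-C\beta)V. \tag{7}
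$$
If $H^{-2/5}\le L$, then $\mathbf n'$ is an $(H^{1.14},q-C\beta)$-code. As $1.1\times1.03<1.14$, it can be used at the next scale $H^{1.1}$.

Now fix $\epsilon$, take $\kappa\le\epsilon$, and set $H_n=H_0^{(1.1)^n}$. Decrease $H_0$ until the total loss $C\sum_n(\log1/H_n)^{-c}$ is below $\kappa/4$. Tile the torus by cubes of side $\ell_0$, and round the direction of each cube's average to one of $\ell_0$ directions. By Proposition 1, this is an $(H_0^{1.03},1-\kappa/4)$-code once $\ell_0$, then $t$, then $L$ are large.

Iterate until $H_n^{-2/5}>L$, and apply the step once more. Now $\mathbf n'$ is constant in space, so (7) gives $\mathbb E|\sum_x\mathbf s_x|\ge(1-C\epsilon)V$. Since $\mathbb E|\sum_x\mathbf s_x|^2=4VS_{\rm FF}+O(V)$, part (b) follows. ∎

## 4. Discussion

The order parameter $\liminf_L S_{\rm FF}/V$ vanishes on an interval of times and is positive later. It is therefore not analytic in time. The ordering time is finite and at least $\pi/(8dw)$, however weak or strong the loss is.

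The transformation $c_{x\downarrow}\to c^\dagger_{x\downarrow}$ turns $\Psi(t)$ into the density matrix of spinless fermions [3], which obeys
$$
\dot\rho=-i[K,\rho]-\frac\gamma2\sum_x[n_x,[n_x,\rho]] .
$$
The initial state is a charge-density wave, and $\langle\sigma_x^+\sigma_y^-\rangle$ becomes the Rényi-2 correlator of $c_x^\dagger c_y$. The theorem thus also proves finite-time Rényi-2 strong-to-weak symmetry breaking in this model. Since the order is absent without hopping [5], the coherent motion is essential.

Some questions remain open. We do not prove that the critical time is unique, that the transition is continuous, or that its exponents are those of the XY model, as Ref. [2] suggests. Our $t_*$ is not explicit, and the thermodynamic limit is taken along powers of two. The dimension enters only in Appendix C.5, where we need $2d/5>1$.

## Appendix A. Late-time estimates

We prove Proposition 1. Here $o(V)$ denotes a quantity that is below any prescribed multiple of $V$ once an intermediate time $t_1$, then $t-t_1$, then $L$ are large.

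### A.1 The norm levels off

The ferromagnet polarized along $\mathbf e_1$ is annihilated by $K$ and $D$, and its overlap with $\Psi(0)$ has modulus $2^{-V/2}$. Hence the nonincreasing function $\|\Psi(t)\|^2$ stays above $2^{-V}$.

The matrix in (1) has an inverse of norm at most $1/\sinh h$. A perturbation of trace norm $\Delta$ therefore increases $\log|\det|$ by at most $\Delta/\sinh h$. Deleting the bonds between cubes of side $L_0$ changes $U$ by at most $CtV/L_0$ in trace norm and makes (1) factorize. The field $h$ changes the logarithm of (1) by at most $hV$.

It follows that $V^{-1}\log\|\Psi(t)\|^2$ converges as $L\to\infty$. The limit is bounded and monotone in $t$, so
$$
\|\Psi(t_1)\|\le e^{o(V)}\|\Psi(t)\|. \tag{A1}
$$

### A.2 Singlets and doublons disappear

Let $Q$ be the sum of the nearest-neighbor singlet projectors. For $\mu\in(0,1]$ put $Y=Q+D-i\mu[K,D]$, a corrected observable of the kind used in hypocoercivity [13]. Consider $\phi=e^{\lambda(u)Y}\Psi(u)$.

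For small $\lambda$, the commutator series for conjugation by $e^{\lambda Y}$ converges, and its remainder after first order is $O(\lambda^2V)$ [14, Sec. 6.2]. Thus
$$
\partial_u\log\|\phi\|\le\big\langle\dot\lambda Y-\gamma D-i\lambda[Y,K]\big\rangle_\phi+C\lambda^2V .
$$
A local operator whose compression to singly occupied sites vanishes is small when doublons are rare. A sum of such operators has expectation at most $C\sqrt{V\langle D\rangle_\phi}$ in modulus. This applies to $[K,D]$, to $[Q,K]$, and to $[[K,D],K]-8w^2Q$. For the last, note that hopping back and forth on one bond gives $4w^2$ times its singlet projector.

Choose $\dot\lambda=8\mu w^2\lambda$. The terms proportional to $Q$ cancel, and $-\gamma D$ absorbs the rest up to $C\lambda^2V$. Integrating from $t_1$ to $t$ and using (A1), we get
$$\log\langle e^{2\lambda Y}\rangle\le C_\mu\lambda^2V+o(V).$$
By Jensen's inequality, $\langle Y\rangle\le o(V)$. Since $\mu$ is arbitrary,
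$$
\langle Q+D\rangle=o(V). \tag{A2}
$$

### A.3 Response to weak fields

Let $\|f\|_\infty\le1/4$. Solve $\dot y=-i[\mathsf K,y]+y_{\rm off}$ backward from $y(t)={\rm diag}\,f$, where $y_{\rm off}$ is the off-diagonal part. The backward evolution is an average of unitary conjugations. Hence $\|y\|\le1/4$, and the Hilbert–Schmidt norm obeys $2\int\|y_{\rm off}\|_2^2\,du\le\|f\|_2^2$.

Put $G=1+y\otimes\sigma$, with $\sigma$ a Pauli matrix, and $\phi=\Gamma(G)\Psi$. Then
$$
\dot\phi=\big[-iK+d\Gamma(G_{\rm off}G^{-1})-\gamma\,\Gamma(G)D\Gamma(G)^{-1}\big]\phi .
$$
Let $r_x$ be the norm of row $x$ of $y_{\rm off}$, and let $p_x^2=\langle1-P_x\rangle_\phi$.

- Conjugation by $\Gamma(G)$ changes $n_x$ by an operator of norm at most $Cr_x$. The last term therefore contributes at most $\sum_x(-\gamma p_x^2/2+Cp_xr_x+Cr_x^2)$ to $\partial_u\log\|\phi\|$.
- Replacing $G^{-1}$ by $G_{\rm diag}^{-1}$ in the middle term costs $C\sum r_x^2$. What remains is $\sum c^\dagger_{x\alpha}B_{x\alpha}$, where $B_{x\alpha}$ commutes with $P_x$ and has norm at most $Cr_x$. Since $P_xc^\dagger_{x\alpha}P_x=0$, it contributes at most $C\sum p_xr_x$.

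Thus $\partial_u\log\|\phi\|\le C\|y_{\rm off}\|_2^2$, and
$$
\|\Gamma(1+f\sigma)\Psi(t)\|\le e^{C\|f\|_2^2}\,\|\Gamma(G(t_1))\Psi(t_1)\|. \tag{A3}
$$

The matrix $y(t_1)$ is nearly diagonal and smooth. Indeed, $\|\dot y\|_2\le C(\|y_{\rm off}\|_2+\|\dot y_{\rm off}\|_2)$, and both terms are square integrable because $\dot y$ solves the same equation. Also $\|\dot y\|_2$ decreases backward in time. Hence $\|\dot y(t_1)\|_2^2\le CV/(t-t_1)$. Since $\|y_{\rm off}\|_2^2={\rm Re}\,{\rm tr}(y\dot y)$, the off-diagonal part and the gradient of the diagonal $\tilde f$ both have squared norm $o(V)$. We may therefore replace $G(t_1)$ in (A3) by $1+\tilde f\sigma$, at the cost $e^{o(V)}$.

If $f$ has a wave vector with $|k|\ge1$, then so does $\tilde f$, and $\|\tilde f\|_2^2=o(V)$. With (A1), this proves (3).

For general $f$ take $\sigma=\sigma^3$. Insert $e^{h\sum\sigma^1}$ in the squared norm on the right of (A3), at the cost $e^{hV}$, and use the representation (1). Commuting $1+\tilde f\sigma^3$ through $U$ and $U'$ costs $Ct_1\|\nabla\tilde f\|_1$ in trace norm. On the Néel state it gives the factor $\prod_x(1+\Sigma_{xx}\tilde f_x)\le e^{C\|\nabla\tilde f\|_1}$. Taking $h$ small before $t-t_1$ is taken large, we obtain, uniformly in $f$,
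$$
\log\langle e^{2\sum f_x\sigma_x^3}\rangle\le C\|f\|_2^2+o(V). \tag{A4}
$$

### A.4 Order in a cube

Let a bar denote the average over a cube $B$ of the tiling. Apply (A4) with $f=\pm|B|^{-1/2}$ on each cube and sum over the signs. This gives $\langle|\bar\sigma^3|\rangle\le C|B|^{-1/2}+o(1)$.

By (A2), the cube has maximal total spin with probability $1-o(1)$. Hence $\mathbb E|\bar{\mathbf s}|^2\ge1-C|B|^{-1/2}-o(1)$. Also $\mathbb E|\bar{\mathbf s}|^4\le1+C/|B|$, because the total spin is bounded. Hölder's inequality gives the first claim of Proposition 1. ∎

## Appendix B. Lee–Yang property and saturation

Let $\phi$ be obtained from $\Psi(0)$ by operators $e^{-iuK-u'D}$ with $u'\ge0$. Define
$$
Z(a,b)=\frac{\langle\phi,\prod_xE_x\,\phi\rangle}{\|\phi\|^2},\qquad E_x=1+a_x\sigma_x^++b_x\sigma_x^-+\tfrac12a_xb_xP_x .
$$

**Lemma 1.** *$Z$ does not vanish when all $a_x$ and $1/b_x$ lie in one open half-plane bounded by a line through $0$. It has nonnegative coefficients, is translation invariant, and obeys $Z(a,b)=Z(b,a)=Z(za,b/z)$.*

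*Proof.* For a half-filled vector $\psi$ and a $V\times V$ matrix $X$, put
$$f_\psi(X)=\langle\Uparrow|\exp\Big(\sum X_{xy}c^\dagger_{x\uparrow}c_{y\downarrow}\Big)|\psi\rangle,$$
where $\Uparrow$ is the all-up state. For a Slater determinant whose orbitals have spin components $A$ and $B$, this equals $\det(A+XB)$. In general it is a linear combination of minors of $X$, and it determines $\psi$.

Call $\psi$ *stable* if $f_\psi(X)\ne0$ whenever $X+X^\dagger>0$. The Néel state is stable, since its $f$ is a principal minor. Let $\pi_x$ project on site $x$. Up to nonvanishing factors, $\Gamma(U)$, $e^{a\sigma_x^+}$ and $e^{b\sigma_x^-}$ act by
$$X\mapsto U^\dagger XU,\qquad X\mapsto X+a\pi_x,\qquad X^{-1}\mapsto X^{-1}+b\pi_x .$$
They preserve stability when ${\rm Re}\,a,{\rm Re}\,b>0$.

The operator $e^{-u(n_x-1)^2}$ replaces $f$ by an average of $f(e^{-i\theta\pi_x}Xe^{i\theta\pi_x})$. Fix all entries except $X_{xx}$. Its admissible values form a half-plane that is independent of $\theta$. Each term is affine in $X_{xx}$ with the same slope, because the slope does not involve row or column $x$.

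If the slope is nonzero, the zero of the average is the average of the zeros, and so lies outside the half-plane. If the slope is zero, then $f$ is a nowhere vanishing polynomial in the entries of that row and column, hence independent of them. In both cases stability is preserved. By Trotter's formula and Hurwitz's theorem, $e^{-iuK-u'D}$ preserves it too.

The Néel bra is a limit of multiples of the functionals $\psi\mapsto f_\psi(X)$ with $X$ positive and diagonal. By Hurwitz's theorem, the expectation of $\prod_x(e^{a_x\sigma^+_x/n}e^{b_x\sigma_x^-/n})^n$ is therefore zero-free for ${\rm Re}\,a,{\rm Re}\,b>0$. The truncation $p(z)\mapsto p(0)+zp'(0)$ preserves this property, because ${\rm Re}\,p'/p\ge0$ in the right half-plane. Truncating in every variable and letting $n\to\infty$ gives $Z$.

Conservation of $S^3$ gives $Z(za,b/z)=Z(a,b)$, which rotates the half-plane. It also makes $\prod_xb'_x\,Z(a,1/b')$ homogeneous in $(a,b')$. A homogeneous polynomial without zeros in the product of right half-planes has coefficients of a single phase [15, Theorem 6.1]. Hence the coefficients of $Z$ are nonnegative, and Hermiticity gives $Z(a,b)=Z(b,a)$. Finally, an odd translation combined with a spin flip preserves $\phi$ up to a sign. ∎

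Given a small *scale* $H$, put $\tau=H^{2/3}$ and
$$\phi=e^{-\tau\gamma D}e^{-i\tau K}\Psi(t-\tau).$$
Write $\Phi=\log Z$, $m_x^+=\partial\Phi/\partial a_x$ and $m_x^-=\partial\Phi/\partial b_x$.

**Lemma 2.** *If $a_x=h^1_x-ih^2_x$ with real $|\mathbf h_x|\le4H$, then*
$$
|\Phi(a,\bar a)-F(\mathbf h)|\le CH^{4/3}V. \tag{B1}
$$
*If $0\le a_x,b_x\le4H$ and $0\le\nu_x\le1$, then*
$$
\sum_x2\nu_x\sqrt{m_x^+m_x^-}\le\sum_x\nu_x+CH^{1/6}V. \tag{B2}
$$

The saturation bound (B2) holds even when $a/b$ is very large, which is essential below. Inequality (2) follows from (B1) and the nonnegativity of the coefficients.

*Proof.* We have $\Psi(t)=O(\tau)\phi$, where $O(u)=e^{-iuH_{\rm eff}}e^{iuK}e^{u\gamma D}$ obeys
$$
O^{-1}\dot O=\gamma\, e^{-u\gamma D}\big(D-e^{-iuK}De^{iuK}\big)e^{u\gamma D}.
$$
The bracket is a combination of quartic monomials whose coefficients have absolute sum at most $CuV$. Conjugation by the on-site products $e^{u\gamma D}$ and $E^{1/2}$, where $E=\prod E_x$, keeps each monomial bounded. Hence $\|E^{1/2}O(\tau)^{\pm1}E^{-1/2}\|\le e^{C\tau^2V}$. Since $\log\langle E\rangle=F(\mathbf h)+O(H^2V)$, this proves (B1).

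For (B2), let $1+\zeta=e^{\tau\gamma}$. Up to normalization, $Z$ is the expectation in $e^{-i\tau K}\Psi(t-\tau)$ of
$$
\prod_x\big[1+\zeta_xP_x+(1+\zeta)(E_x-1)\big]\qquad\text{at }\zeta_x=\zeta .
$$
By Lemma 1, this polynomial has nonnegative coefficients in $(\zeta_x,a,b)$. Let $\mathsf p_x$ and $\mathsf m_x^\pm$ be the ratios to $Z$ obtained by replacing the factor at $x$ with $P_x$ and $\sigma^\pm_x$.

As $u\to\infty$, the operator $2e^{-u}\exp[u(z\sigma_x^++\sigma_x^-/z)]$ tends to $P_x+z\sigma_x^++\sigma_x^-/z$. The proof of Lemma 1 thus shows that $\mathsf m_x^+z^2+\mathsf p_xz+\mathsf m_x^-$ has only real zeros or vanishes identically. Hence $4\mathsf m^+_x\mathsf m^-_x\le\mathsf p_x^2$. Using $m_x^+=(1+\zeta)(\mathsf m_x^++b_x\mathsf p_x/2)$ and its counterpart for $m_x^-$, we find
$$
2\sqrt{m_x^+m_x^-}\le(1+\zeta)\mathsf p_x+a_xm_x^++b_xm_x^- .
$$
The logarithm of the polynomial is convex in the logarithms of its variables. Moreover, $0\le\Phi\le\sum(a_x+b_x)$. So the last two terms sum to at most $CHV$.

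Now set $\zeta_x=\zeta e^{u\nu_x}$. Convexity in $u$ and the operator norm bound give
$$
u\zeta\sum_x\nu_x\mathsf p_x\le\zeta(e^u-1)\sum_x\nu_x+CHV .
$$
Taking $u=H^{1/6}$ proves (B2). ∎

## Appendix C. The network of correlations

We prove Proposition 2. By convexity, (4) holds for all larger $h$. An error is *negligible* if it is smaller than the quantity under study by a power of $H$. The symbol $\varepsilon$ denotes quantities that tend to zero with $\kappa$ and $H$.

### C.1 Conductances

We may split the field at a site among several *terminals* $i$. Each has its own variables $a_i,b_i$, and the site variables are their sums. Lemma 1 remains valid. A *profile* $g$ assigns positive weights to terminals. Its *charge* is $|g|=\sum g_i$ and its *mean* is $|g|/V$. All total profiles below have weight at most $H$ per site and mean at least $H^{1.02}$.

By Lemma 1, $m_i^+$ lies in the upper half-plane when all $1/a_j$ and $b_j$ do, and it is homogeneous of degree one in these variables. Such a function $\psi$ is increasing on the positive orthant. It is also concave there, since the coefficient of $1/z$ in
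$$\psi(zp+v)=z\psi(p)+\partial_v\psi+\frac{\partial_v^2\psi}{2z}+\cdots$$
cannot be positive. The same holds for $m_i^-$ and $1/m_i^+$ as functions of $(a,1/b)$.

In addition, ${\rm Re}\,m_i^\pm>0$ when ${\rm Re}\,a,{\rm Re}\,b>0$. Thus, under bounded relative changes of the fields near $a=b=g$, derivatives of $\log m_i^\pm$ are $O(1)$ and derivatives of $\Phi$ are $O(|g|)$. By (B1), second derivatives along real fields are therefore determined by $F$, and are nonnegative along straight lines, up to negligible errors.

At $a=b=g$ we have $m_i^\pm=m_i\le1/2$. Differentiating $Z(za,b/z)=Z(a,b)$ gives
$$
\mathcal E_g(f):=\partial_\lambda^2\Phi(ge^{\lambda f},ge^{-\lambda f})\big|_{\lambda=0}=\tfrac12\sum_{ij}J_{ij}(f_i-f_j)^2,
$$
$$
J_{ij}=2g_ig_j(\Phi_{a_ib_j}-\Phi_{a_ia_j})\ge0,\qquad \sum_jJ_{ij}=\mu_i:=2m_ig_i .
$$
Let $\Pi_{ij}=J_{ij}/\mu_i$ be the associated Markov kernel. The tangent bounds for $m_i^+$ and $1/m_i^+$ read
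$$1/(\Pi e^{\lambda f})_i\le m_i^+(\lambda)/m_i\le(\Pi e^{-\lambda f})_i .$$
Hence $c_i=\partial_\lambda^2\log m_i^+|_0$ satisfies $|c_i|\le(\Pi f^2)_i-(\Pi f)_i^2$, and
$$
g_i\,\partial\mathcal E_g(f)/\partial g_i=\mu_i\big[(f-\Pi f)_i^2+c_i\big]. \tag{C1}
$$
For two families of terminals $g,g'$, let $\mathcal V(g,g')$ be the total conductance between them. This is $\mathcal E(f)$ with $f=1$ on $g$ and $f=0$ on $g'$. Equation (C1) implies
$$
\Big|\frac{\partial\log\mathcal V(ug,g')}{\partial\log u}\Big|\le1,\qquad \Big|\frac{\partial\mathcal V}{\partial g_i}\Big|\le1. \tag{C2}
$$

**Lemma 3 (removing terminals).** *Let $G$ be a profile on sites. Let $g$ be a profile whose terminals at each site $x$ have total weight at most $G_x$, and let $\|f\|_\infty\le1$. Then*
$$
\mathcal E_g(f)\ge\min_{v}\Big[\sum_ig_i(f_i-v_{x(i)})^2+\mathcal E_G(v)\Big]-\varepsilon|G| .
$$

*Proof.* We first show that every profile $p$ satisfies
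$$
\sum_ip_i(1-2m_i)\le\varepsilon|p|. \tag{C3}
$$
Convexity of $F$, translation invariance and (4) give $\Phi(2p,2p)\ge2(1-\varepsilon)|p|$. So the nonnegative function $u\mapsto\sum p_i(1-2m_i(up))$ has a small integral over $[0,2]$. It is Lipschitz on $[1,2]$, which gives (C3).

Add one free terminal per site to complete $g$ to $G$, and multiply the free weights by $u\in[0,1]$. Let $\mathcal E^*(u)$ be the minimum of $\mathcal E$ over extensions of $f$ to the free terminals. A minimizer takes values in $[-1,1]$ and is harmonic at the free terminals. By (C1), for almost every $u$,
$$u\,\partial_u\mathcal E^*=\sum_{\rm free}\mu_ic_i .$$
Twist by $\lambda$ times the minimizer. Since $m^-(\lambda)=m^+(-\lambda)$, we have $\sqrt{m_i^+m_i^-}=m_i[1+\lambda^2c_i/2+O(\lambda^4)]$. Apply (B2), with $\nu$ equal to the free weights divided by $H$, and use (C3). This gives
$$\sum_{\rm free}\mu_ic_i\le C(\varepsilon/\lambda^2+\lambda^2)|G| ,$$
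which is small for a suitable $\lambda$. The sum is also at most $u|G|$. Integration yields $\mathcal E_g(f)=\mathcal E^*(0)\ge\mathcal E^*(1)-\varepsilon|G|$.

At $u=1$, let $v_x$ be the weighted average of the extension over the terminals at $x$. The energy equals $\sum_i\mu_i(f_i-v_{x(i)})^2+\mathcal E_G(v)$. Drop the free terminals and use (C3) to replace $\mu_i$ by $g_i$. ∎

### C.2 Uniform fields

For a uniform profile $h$, put $e_h(k)=1-\hat\Pi(k)$. Lemma 3 with $f=\cos(k\cdot x)$ gives
$$
e_{h/R}(k)\ge\frac{2mR\,e_h(k)}{1+2mR\,e_h(k)}-2R\varepsilon . \tag{C4}
$$

**Lemma 4.** *If $H^{1.02}\le h\le H$ and $|k|\ge H^{2/5}$, then $e_h(k)\ge1/2$.*

*Proof.* Let $R=2^{12}$. Fix $h_0$ small in terms of $\kappa$, and take $\epsilon_0=\kappa h_0/R$. Let $h\in[h_0/R,h_0]$, $|k|\ge1$ and $f=\cos(k\cdot x)$. Convexity, (3) and (4) give, for $|\lambda|\le h$,
$$F(h\mathbf e_1+\lambda f\mathbf e_2)-F(h)\le C\kappa hV .$$
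At scale $h$, the left side equals $(m\lambda^2/h)\hat\Pi(k)\sum f^2+O(|\lambda|^3V/h^2)$ up to a negligible error. Taking $\lambda=\kappa^{1/3}h$ shows that $e_h(k)\ge0.6$.

Suppose now that $e_h(k)\ge1/2$ for $|k|\ge\rho$, where $\rho\le1$. Since $\Pi\ge0$, we have $e_h(jk)\le j^2e_h(k)$. Hence $e_h(k)\ge2^{-11}$ for $|k|\ge\rho/32$. By (C4), $e_{h/R}(k)\ge0.6$ there.

We perform each step at the scale given by its own field. Changing the scale alters $e_h$ negligibly, and the margin between $0.6$ and $1/2$ absorbs this. The threshold thus decreases like $(h/h_0)^{5/12}$, which is below $H^{2/5}$ if $H_0$ is small. ∎

### C.3 Periodic fields

In C.3 and C.4 assume $H^{-2/5}\le L$. Let $\ell$ be the smallest power of two above or equal to $H^{-2/5}$. "Periodic" means $\ell$-periodic in every direction.

**Lemma 5.** *There is $c'>0$ such that the following holds when $h\ge H^{1.02}$ and $M^2\le c'Hh$. Any two periodic families $g,g'\le M$, each of mean $h$, satisfy $\mathcal V(g,g')\ge hV/64$.*

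*Proof.* We fix large absolute constants $R$ and $n$ below, put $c'=1/(2nR)$, and use induction on $M/h$. For periodic data, the minimizer in Lemma 3 can be taken periodic.

If $M\le nh$, use Lemma 3 with $G=8M$. Lemma 4 gives $\mathcal E_G(v)\ge2M\sum(v-\bar v)^2$, where $\bar v$ is the mean of $v$. The minimum is therefore at least $\frac12hV[(1-\bar v)^2+\bar v^2]\ge hV/4$. This suffices for small $\kappa$.

Now let $M>nh$, and suppose that $\mathcal V(g,g')<hV/64$. Let $G$ be $R$ times the sum of $n$ translates of $g+g'$. By averaging over the translations, we can arrange $\sum G_x^2\le4RM|G|$.

Apply Lemma 3 to the $j$th translate inside $G$. It yields a periodic function $v_j$ with $\mathcal E_G(v_j)\le hV/32$. At least a quarter of that translate's charge lies on $\{v_j\ge3/4\}$, and at least a quarter lies on $\{v_j\le1/4\}$.

Put $\mathbf v=(v_1,\dots,v_n)$. For any site $x$, at least a quarter of the charge of $G$ lies at sites $y$ with $|\mathbf v_x-\mathbf v_y|\ge1/4$. Take a standard Gaussian vector $\xi$ and a uniform phase $\vartheta$, and set
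$$U=\{x:\cos(\xi\cdot\mathbf v_x+\vartheta)>0\}.$$
Two sites are separated with probability at most $|\mathbf v_x-\mathbf v_y|$. They are separated with probability bounded below when this distance is at least $1/4$. By the Cauchy–Schwarz inequality, the mean of $\mathcal E_G(1_U)$ is at most $R^{-1/2}|G|$. Hence some periodic $U$ has an absolute positive fraction of the charge on each side, and $\mathcal E_G(1_U)\le CR^{-1/2}|G|$.

Truncate $G$ at $M'=R^2M$, which removes charge at most $4|G|/R$. Then scale down the heavier side. By (C2), we obtain two periodic families bounded by $M'$, with equal means $h'\ge c_1nRh$ and conductance at most $CR^{-1/2}h'V$. The constants $c_1$ and $C$ here are absolute.

Choose $R$ so that $CR^{-1/2}<1/64$, and then $n\ge R^3/c_1$. Then $M'/h'\le M/(2h)$ and $M'^2/h'\le M^2/h$. This contradicts the induction hypothesis. ∎

### C.4 Small sets expand

From now on put $h=H^{1.01}$, $N=H^{-0.002}$ and $\delta=C(\log1/H)^{-1/10}$.

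**Lemma 6.** *For the uniform profile $h$, every periodic function $0\le\chi\le1$ of mean at most $1/N$ satisfies $\langle\chi,\Pi\chi\rangle\le\delta\sum_x\chi_x$.*

*Proof.* First let the mean equal $1/N$. Consider a fixed background family $g'=h(1-\chi)$ and a variable family $u\chi$, with $h\le u\le hN/2$. Put
$$
\mathcal W(u,\lambda)=\Phi(g'+u\chi e^{\lambda},\,g'+u\chi e^{-\lambda}),\qquad r=e^{-\lambda}.
$$
By C.1, $m_x^+$ is increasing and concave in $r$, and $m_x^-(r)=m_x^+(1/r)$. Direct differentiation gives
$$
u\,\partial_u\big(\mathcal W_{\lambda\lambda}/u\big)=\sum_x\chi_x\big[r\,\partial_r^2m_x^++r^{-1}\partial_{1/r}^2m_x^-\big]. \tag{C5}
$$
Both terms are nonpositive. For $1/\rho\le r\le\rho$, monotonicity and homogeneity give $m_x^\pm\le\rho/2$, and hence $0\le\mathcal W_{\lambda\lambda}/u\le\rho^2\sum\chi$.

Integrate (C5) over $\log u$ and $r$. There is a value of $u$ for which
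$$
\sum_x\chi_x\Delta_x\le\frac{C\rho^4}{\log N}\sum_x\chi_x,\qquad \Delta_x=\int_{1/\rho}^{\rho}|\partial_r^2m_x^+|\,dr .
$$
At this $u$, let $\beta_x=\partial_rm_x^+|_{r=1}$ and $\alpha_x=m_x-\beta_x$. The variable terminal at $x$ has conductance $2u\chi_x\beta_x$ to its own family and $2u\chi_x\alpha_x$ to the background.

Taylor's formula gives $m_x^+(\rho)\ge\rho(\beta_x-\Delta_x)$ and $m_x^-(\rho)\ge\alpha_x-\Delta_x$. We now use the saturation bound (B2) at $r=\rho=(\log N)^{1/5}$, with $\nu=\chi$. It yields
$$
\sum_x\chi_x\min(\alpha_x,\beta_x)\le\delta_1\sum_x\chi_x,\qquad \delta_1=C(\log N)^{-1/10}.
$$
Let $U=\{x:\alpha_x<\beta_x\}$, which is periodic. The conductance from $u\chi1_U$ to all other terminals is at most $2\delta_1u\sum\chi$.

If $\sum_U\chi\ge\delta_1\sum\chi$, scale this family up until its mean equals that of the others. Both families then stay below $M=hN^2$, so Lemma 5 applies. By (C2), the original conductance is at least $u\sum_U\chi/64$. In either case $\sum_U\chi\le C\delta_1\sum\chi$. Therefore
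$$
\mathcal W_u-\mathcal W_{\lambda\lambda}/u=2\sum_x\chi_x\beta_x\le C\delta_1\sum_x\chi_x\qquad(\lambda=0).
$$

We transfer this bound down to $u=h$. The term $\mathcal W_{\lambda\lambda}/u$ is nonincreasing in $u$, by (C5). The term $\mathcal W_u$ is nondecreasing up to a negligible error. This follows from (B1), convexity of $F$ and $|\mathcal W_{uu}|\le\sum\chi/u$, by comparing difference quotients of step $h/N$. At $u=h$, the left side equals $2m\langle\chi,\Pi\chi\rangle$, and $2m\ge1-\varepsilon$. This proves the first case.

If $\chi$ has a smaller mean $\bar\chi$, take $n=\lfloor1/(N\bar\chi)\rfloor$ independent random translates $\chi_j$ and put $\tilde\chi=1-\prod_j(1-\chi_j)$. Its mean is at most $1/N$. Since $\Pi\ge0$,
$$\mathbb E\langle\tilde\chi,\Pi\tilde\chi\rangle\ge n(1-2\bar\chi)^{n-1}\langle\chi,\Pi\chi\rangle .$$
Increase $\tilde\chi$ to mean $1/N$ and apply the first case. ∎

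### C.5 There are few soft modes

For the uniform profile $h$, let $A_{xy}=-h\Phi_{a_xa_y}/m$. Entrywise, $0\le A\le\Pi$.

For positive $a,b$ and real $v$, the polynomial $z\mapsto Z(a+zv,b)=Z(a/z+v,zb)$ has only real zeros, by Lemma 1. Hence $\Phi$ is concave in $a$, and $A$ is positive semidefinite with norm at most one.

**The case $H^{-2/5}\le L$.** We use norms over one period cell. Consider a nonnegative periodic $\chi$ with $\|\chi\|_1\le p$ and $\|\chi\|_\infty\le q$. If $p/q\le\ell^d/N$, Lemma 6 gives $\|A\chi\|_2^2\le\delta pq$. Splitting $A\chi$ at height $\sqrt\delta\,q$ produces two pieces, with bounds $(p,\sqrt\delta\,q)$ and $(\sqrt\delta\,p,q)$.

Start from the indicator of $\ell\mathbb Z^d$, for which $p=q=1$, and repeat. Stop splitting a piece when $p/q>\ell^d/N$, since then $pq\le N\ell^{-d}$. After $j=\lceil2\log\ell^d/\log(1/\delta)\rceil$ steps there are at most $2^j$ pieces, each with $pq\le N\ell^{-d}$. Therefore
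$$
\frac1V\sum_k\hat A(k)^{2j}=(A^{2j})_{00}\le4^jN\ell^{-d}.
$$
Let $\mathcal B$ be the real span of the modes with $\hat A(k)>\delta':=\delta^{1/200}$. For small $H$ and $d\ge3$,
$$
\dim\mathcal B/V\le(4\delta^{-1/100})^jN\ell^{-d}\le C\delta^{-1/100}N\ell^{-0.975d}\le H^{1.16}.
$$

**The case $H^{-2/5}>L$.** Lemma 4 now covers every $k\neq0$. Applying (C4) once more, with $R=\varepsilon^{-1/2}$, gives $\hat\Pi(k)\le C\sqrt\varepsilon$. Convexity of $F$ in the longitudinal direction gives $2\hat A(k)\le\hat\Pi(k)$, up to a negligible error. We take $\mathcal B$ to be the constants, and $\delta'$ to be a fixed number that is small with $\kappa$.

In both cases, every $v\perp\mathcal B$ with $\|v\|_\infty\le1$ satisfies $\langle v,Av\rangle\le\delta'V$.

### C.6 From small curvature to the bound (5)

Put $T=\delta'^{-1/6}$, $a_0=h/T$ and $\eta=hT/4$. The operator norm bound and $Z(za,b/z)=Z(a,b)$ give, for all complex fields,
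$$
\log|Z(a,b)|\le2V\sqrt{\|a\|_\infty\|b\|_\infty}. \tag{C6}
$$
For real $0<b_x\le hT$, write
$$Z(a_0+zv,b)=Z(a_0,b)\prod_j(1+z\xi_j)$$
with real $\xi_j$. The sum $\sum\xi_j^2$ increases with each $b_x$, because $m_x^-$ is concave in $a$. Comparison with the uniform value $b=hT$ gives $\sum\xi_j^2\le T^2\delta'V/h$.

Take $z=\pm hT^3(1+i)$. For real $x$ we have $\log|1+(1+i)x|\ge x-Cx^2$. Together with (C6), this gives $|\sum\xi_j|\le CV/T$. Taking $z=i\eta$ then yields
$$
|\Phi(a_0+i\eta v,b)|\le ChV\qquad(0<b_x\le hT).
$$

Now consider $\mathcal G(z)=\Phi(a_0+i\eta v,\,2\eta(1+zv))$, which is analytic for $|z|<1$. On the real diameter, $|\mathcal G|\le ChV$. By (C6) and the Borel–Carathéodory inequality, $|\mathcal G|\le C\eta V$ for $|z|\le3/4$. The two-constants theorem on a half-disc gives
$$|\mathcal G(-i/2)|\le C\eta V\,T^{-c}.$$
Finally, $|Z|$ increases with every ${\rm Re}\,a_x$ and ${\rm Re}\,b_x$ in the right half-planes, since ${\rm Re}\,m_x^\pm>0$. Lowering these real parts to zero gives
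$$
\Phi(i\eta v,-i\eta v)\le C\delta'^{\,c}\,\eta V .
$$
By phase invariance, the same bound holds for either in-plane direction. With (B1), this is (5). ∎
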